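\documentclass[onecolumn,amssymb]{revtex4}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Chaotic excursions and arbitrarily accurate Maxwell-Boltzmann statistics\\ in the classical Lennard-Jones three-body system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of three Lennard-Jones particles in the plane have shown a nearly Maxwell-Boltzmann distribution of speed along a single trajectory. We prove, without any ergodic hypothesis, that the deviation can be made arbitrarily small. At zero angular momentum and every negative energy close enough to zero, any prescribed accuracy is attained by one particle on periodic orbits and on a chaotic invariant set. Along suitable non-dissociating trajectories the deviation tends to zero with the sampling time. The same holds for every other shape of speed distribution. The result is optimal in that two particles cannot both approach the Maxwell-Boltzmann form.
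\end{abstract}

\maketitle

\section{Introduction}

How many degrees of freedom a deterministic system needs in order to display thermal statistics is an old question. For many particles, the Maxwell-Boltzmann (M-B) distribution follows from the microcanonical ensemble, and it also appears in time averages of large harmonic chains~\cite{lucente}. For a few particles, the ensemble gives non-Maxwellian distributions~\cite{ray,scalas,naplekov}, and applying it to an individual trajectory requires ergodicity. Yao~\cite{yao} nevertheless found numerically that the speed of one particle in a planar Lennard-Jones (L-J) triplet can follow the M-B law closely, with a best-fit deviation of $0.57\%$ on average. Chaos has long been observed in simulations of this system~\cite{beck,hinde} and of related ones~\cite{katz,negron}. Rigorous results are available on escape in the collinear problem at nonnegative energy~\cite{pasca}. We know of no proof that three identical L-J particles move chaotically, and of no theorem on how closely their trajectories can approach the M-B law.

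In this work we answer three questions about the model of Ref.~\cite{yao}. Can the residual deviation be removed? Does the dynamics single out the M-B shape? Can all the particles approach it together? We prove that the deviation can be driven to zero for one particle, that every other shape can be obtained equally well, and that no two particles can approach the M-B law together. The construction also proves positive topological entropy and the existence of oscillatory motions, for equal masses and the unmodified 12-6 potential.

Our approach is entirely analytical. A nearly equilateral bounce sends one particle far from the other two. It lingers at the top of the centrifugal barrier with almost constant speed, as in the orbiting phenomenon of scattering theory~\cite{ford}, and then falls back. We show that the speeds in successive excursions can be chosen freely. Coding orbits by long excursions goes back to Sitnikov, Alekseev and Moser~\cite{moser}. The closest construction is Moeckel's for the Newtonian problem, which links near triple collisions and long excursions by topological windows~\cite{moeckel}; see also Ref.~\cite{guardia}. Shaping time averages by concatenating orbit segments is a standard idea in ergodic theory~\cite{sigmund}. The new steps here are the analysis of the planar L-J bounce and the simultaneous control of the energy and angular momentum of each excursion.

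\section{Model and Method}

Three particles of unit mass move in the plane with potential energy
\begin{equation}
V=\sum_{i<j}\varphi(|\mathbf x_i-\mathbf x_j|),\qquad \varphi(r)=r^{-12}-2r^{-6}.
\end{equation}
These are the units of Ref.~\cite{yao}. The center of mass rests at the origin. The total angular momentum is zero, except in Theorem~\ref{thm2}, where it is arbitrary.

Let $r$ and $y$ be the lengths of $\mathbf x_2-\mathbf x_1$ and $\mathbf x_3-(\mathbf x_1+\mathbf x_2)/2$, and let $\pi/2-\psi$ be the angle between these vectors. We call the pair $(1,2)$ the dimer. With momenta $p_r,p,\ell$ conjugate to $r,y,\psi$, the Hamiltonian is
\begin{gather}
H=p_r^2+\frac34p^2+\Big(\frac1{r^2}+\frac3{4y^2}\Big)\ell^2+\varphi(r)+W,\label{H}\\
W=\sum_\pm\Phi\big(y^2+r^2/4\pm ry\sin\psi\big),\qquad \Phi(s)=s^{-6}-2s^{-3}.\nonumber
\end{gather}
The speed of particle 3 is $v=(p^2+\ell^2/y^2)^{1/2}$. Time reversal, denoted by $\iota$, changes the signs of the three momenta.

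The speed distribution $\mu_T$ assigns to a set $S$ the fraction of $t\in[0,T]$ for which $v(t)\in S$. We compare distributions in total variation, $\|\mu-\nu\|=\sup_S|\mu(S)-\nu(S)|$. If a speed has distribution $f$, then $f_\sigma$ denotes the distribution of $\sigma$ times that speed. For $f^{\rm MB}(v)=ve^{-v^2/2}$, the distribution $f^{\rm MB}_\sigma$ is the M-B law with most probable speed $\sigma$. If $n_i$ and $m_i$ are the probabilities of equal histogram bins under $\mu_T$ and $f^{\rm MB}_\sigma$, the deviation used in Ref.~\cite{yao} satisfies
\begin{equation}
\delta f=\frac{\sum_i(n_i-m_i)^2}{\sum_i m_i^2}\le\frac{4\,\|\mu_T-f_\sigma^{\rm MB}\|^2}{\sum_i m_i^2}.
\end{equation}
Convergence in total variation therefore gives $\delta f\to0$ for any bin width fixed in units of $\sigma$.

We use two standard topological tools. The time at which orbits first reach the boundary of a closed region is continuous in the initial data, provided they then leave the region immediately~\cite{conley}. We also use the Brouwer degree, with its homotopy, excision and product properties~\cite{deimling}.

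\section{Results and discussion}

The main result is the following.

\begin{theorem}\label{thm1}
There is $E_0>0$ such that the following holds at zero angular momentum, for every energy $E\in(-E_0,0)$ and every probability density $f$ on $(0,\infty)$.

(a) For every $\eta>0$ and every sufficiently small $\sigma>0$, there is a periodic motion, released from rest, whose speed distribution over a period is within $\eta$ of $f_\sigma$.

(b) For the same $\eta$ and $\sigma$, there is a compact invariant set of positive topological entropy on which every trajectory satisfies $\|\mu_T-f_\sigma\|\le\eta$ for all large $T$.

(c) There is a motion, released from rest, that returns to a fixed compact set at arbitrarily late times and satisfies
\[
\lim_{T\to\infty}\ \inf_{\sigma>0}\|\mu_T-f_\sigma\|=0 .
\]
\end{theorem}

For $f=f^{\rm MB}$, the scale $\sigma$ must become small as the accuracy improves. At negative energy the kinetic energy is below $3$, and it is at least $3v^2/4$ because the total momentum vanishes. Hence $v<2$ and
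\begin{equation}
\|\mu_T-f^{\rm MB}_\sigma\|\ge e^{-2/\sigma^2}.\label{tail}
\end{equation}
The restriction to one particle is also necessary.

\begin{theorem}\label{thm2}
Let $E<0$ lie outside a certain finite subset of $[-3,-1]$. There is $c(E)>0$ such that, on every trajectory of energy $E$ and for every $T\ge1$, at most one particle has a speed distribution within $c(E)$ of an M-B law.
\end{theorem}

We first construct the orbits, and then derive their statistics.

\subsection{Dynamical analysis}

\emph{The equilateral bounce.} The isosceles states $\psi=\ell=0$ form an invariant set. Put $z=2y/\sqrt3$, so that the two equal sides have length $d=(r^2+3z^2)^{1/2}/2$ and the kinetic energy is $(\dot r^2+\dot z^2)/4$. With $g(r)=\varphi'(r)/r=12(r^{-8}-r^{-14})$,
\begin{equation}
\ddot r=-[2g(r)+g(d)]\,r,\qquad \ddot z=-3g(d)\,z.\label{iso}
\end{equation}
Let $\rho$ and $\pi/4+\chi$ be the polar coordinates of $(r,z)$, and let $w=r\dot z-z\dot r$. Then
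\begin{equation}
\dot\chi=w/\rho^2,\qquad \dot w=2rz\,[g(r)-g(d)].\label{chi}
\end{equation}
Small departures from an isosceles motion obey the linear equations
\begin{equation}
\dot\psi=2(r^{-2}+z^{-2})\,\ell,\qquad \dot\ell=-2\Phi''(d^2)\,r^2y^2\,\psi.\label{normal}
\end{equation}
For $d>2$, the function $g(d)$ is positive and decreasing, and $\Phi''(d^2)<0$. Equation~(\ref{normal}) then preserves the open positive quadrant.

Our reference motion is the equilateral solution $r=z=d$ of zero energy. It is at rest at $t=0$ with $r=2^{-1/6}$, and expands to infinity with $\dot r^2=-6\varphi(r)$. Along it, both Eq.~(\ref{normal}) and the linearization of Eq.~(\ref{chi}) reduce to
\begin{equation}
\frac{d}{dt}(r^2\dot\xi)=(144r^{-6}-252r^{-12})\,\xi,\label{hill}
\end{equation}
with $\xi=\psi$ or $\xi=\chi$. The next lemma is a transversality statement. An analogous one for the collinear problem is given in Ref.~\cite{pasca}.

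\begin{lemma}\label{lem1}
Every nonzero even or odd solution of Eq.~(\ref{hill}) satisfies $\xi\dot\xi>0$ for all large $t$.
\end{lemma}

\begin{proof}
With $u=r^6$ and $t>0$, we have $r^2\,d/dt=6\sqrt6\,u^{1/6}(2u-1)^{1/2}\,d/du$. In terms of $x=1/(2u)\in(0,1]$ and $D=x\,d/dx$, Eq.~(\ref{hill}) becomes
\[
\Big(D^2+\frac13D-\frac13\Big)\xi=x\Big(D^2+\frac56D-\frac76\Big)\xi .
\]
The exponents at $x=0$ are $k_\pm=(-1\pm\sqrt{13})/6$. The solution that decays as $t\to\infty$ is $x^{k_+}\,{}_2F_1(a,b;c;x)$, where
\[
a=k_++\frac{5-\sqrt{193}}{12}\in\Big(-\frac12,0\Big),\qquad b=k_++\frac{5+\sqrt{193}}{12}>0,\qquad c=a+b+\frac12 .
\]
The function $1-x$ is even in $t$ and has a double zero at $t=0$. The local solutions at $x=1$ with exponents $0$ and $1/2$ are therefore the even and odd solutions. By the connection formula [Eq.~15.3.6 of Ref.~\cite{as}], their coefficients in the decaying solution are
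\[
\frac{\Gamma(c)\Gamma(1/2)}{\Gamma(a+1/2)\Gamma(b+1/2)}\qquad\text{and}\qquad\frac{\Gamma(c)\Gamma(-1/2)}{\Gamma(a)\Gamma(b)} .
\]
Both are nonzero, so the decaying solution is neither even nor odd. Every solution independent of it has $D\xi/\xi\to k_-<0$ as $x\to0$. Since $\dot x<0$, the claim follows.
\end{proof}

Fix a time $t_0$ at which this inequality holds for both parities and the reference motion has $\rho>5$.

We next follow the two ways of leaving the equilateral shape. At any energy, an isosceles motion satisfies
\begin{equation}
\dot J=\frac32z\dot z\,[12y^{-8}-g(d)],\qquad J=\frac{\dot z^2}4-\frac4{y^6}.\label{J}
\end{equation}
The bracket is positive because $d\ge y$. Thus, once $J>0$ and $\dot z>0$, particle 3 escapes with $\dot z$ bounded away from zero. Let $\beta$ be the angle from $(r,z)$ to $(\dot r,\dot z)$; it has the sign of $w$.

\begin{lemma}\label{lem2}
Suppose that an isosceles motion of zero energy has $\rho>5$ and $|\chi|,|\beta|<1/20$ at time $t_0$.

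(i) If $\chi,w<0$ at $t_0$, then $\dot z$ vanishes at a later time.

(ii) If $\chi,w>0$ at $t_0$, then $\dot z$ stays positive up to a time at which $J>0$.
\end{lemma}

\begin{proof}
Put $U=-V=(\dot r^2+\dot z^2)/4$. While all sides are at least $\rho/2$, we have $|w|\le2\rho\sqrt U\le{\rm const}\cdot\rho^{-2}$. If $|w|$ is also increasing, then $\rho$ is bounded, and $|\dot\chi|=|w|/\rho^2$ is bounded away from zero.

(i) Suppose that $\dot z>0$ forever. Then $z>3$, and $r>d>z$ while $\chi<0$. By Eq.~(\ref{chi}), both $w$ and $\chi$ keep decreasing. The preceding observation gives $\chi\to-\infty$, which is impossible.

(ii) We follow the motion while $z/r\le4/3$, that is, while $\chi\le\arctan(1/7)$. We claim that
\begin{equation}
0<\beta<8\chi+1/20.\label{barrier}
\end{equation}
As long as this holds, $\beta<\pi/2$, so $\rho$ increases and $r\ge3\rho/5>3$. Also $r<d$, so $w$ increases and $\beta$ cannot vanish. The component of the acceleration normal to the velocity gives
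\[
\frac{d\beta}{d\chi}=-1-\frac{\rho\,\partial_\rho U}{2U}+\frac{\partial_\chi U}{2U}\cot\beta .
\]
The form of $\varphi$ implies $-\rho\,\partial_\rho U\le6U$. From $d^2\le19r^2/12$ and $r>3$ we obtain
\[
U\ge\big[2+4(12/19)^3\big](1-1/1458)\,r^{-6}>3r^{-6}.
\]
Moreover, since $z^2-r^2=\rho^2\sin2\chi$,
\[
\partial_\chi U=rz[g(r)-g(d)]\le12rz(r^{-8}-d^{-8})\le36zr^{-9}(z^2-r^2)\le\frac{800}{3}\chi r^{-6}.
\]
Hence $d\beta/d\chi\le2+45\chi/\beta$. This is less than $8$ when $\beta=8\chi+1/20$, which proves Eq.~(\ref{barrier}).

By the opening observation, $z/r$ reaches $4/3$ in finite time. Until then, the direction $\gamma=\pi/4+\chi+\beta$ of the velocity stays in $(0,2.13)$, so $\dot z>0$. At that time $\gamma>\arctan(4/3)$, and $2.13<\pi-\arctan(4/3)$, so $\sin\gamma>4/5$. Therefore
\[
\frac{\dot z^2}4=U\sin^2\gamma>\frac{48}{25}r^{-6}>\frac{27}{16}r^{-6}=\frac4{y^6}.\qedhere
\]
\end{proof}

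These two lemmas yield a four-parameter family of bounces at small negative energy. For $E<0$, fix $r_E>2$ with $3\varphi(r_E/2)>E/2$. Isosceles motions of energy $E$ then have $r<r_E$.

\begin{lemma}\label{lem3}
There is $E_0\in(0,1/4)$ with the following property. Let $E\in(-E_0,0)$, let $y_0$ be sufficiently large, and let $\delta_*>0$. The energy surface contains a cube $B$ with coordinates $(a_+,b_+,a_-,b_-)\in[-1,1]^4$, on which $\iota$ exchanges the indices $+$ and $-$. Every orbit from $B$ has a first time $t_1>t_0$ at which $p=0$ or $y=y_0$, and $t_1$ is continuous on $B$. On $[t_0,t_1]$ we have $r<r_E$ and $p_r^2+\varphi(r)>-1/2$. At time $t_1$,

(i) $|\psi|,|\ell|<\delta_*$ for all orbits from $B$;

(ii) $py^3>3$ for the face $a_+=1$, and $p=0$ for the face $a_+=-1$;

(iii) $\pm\psi>0$ and $\pm\ell>0$ for the faces $b_+=\pm1$.
\end{lemma}

\begin{proof}
Near the initial point of the reference motion, $\partial H/\partial\rho\ne0$. Hence $(\chi,w,\psi,\ell)$ are coordinates on $\{H=E,\ \dot\rho=0\}$. By Lemma~\ref{lem1}, we can choose the signs in $e_1=(\pm1,0)$ and $e_2=(0,\pm1)$ so that the linearized flow carries both vectors into the open positive quadrant at time $t_0$. The same signs work for $(\chi,w)$ and for $(\psi,\ell)$. Define $B$ by
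\begin{align*}
(\chi,w)&=\delta\,[(a_++a_-)e_1+(a_+-a_-)e_2],\\
(\psi,\ell)&=\delta'[(b_++b_-)e_1+(b_+-b_-)e_2].
\end{align*}
Time reversal fixes $e_1$ and reverses $e_2$, so it acts as stated.

First take $\delta'=0$ and $E=0$. Fix $\delta$ so small that all these orbits satisfy the hypotheses of Lemma~\ref{lem2}, with case (i) on $a_+=-1$ and case (ii) on $a_+=1$. We may also require that $\dot z(t_0)<1$, and that Eq.~(\ref{normal}) carries $e_1,e_2$ into the open positive quadrant at $t_0$ along each orbit. These conditions are open. So are the two conclusions of Lemma~\ref{lem2}, since $\ddot z<0$ at the first zero of $\dot z$ after $t_0$. By compactness they persist for $|E|<E_0$, with $E_0$ small.

Fix such an $E<0$. By Eq.~(\ref{J}), $p$ has a positive lower bound for $t\ge t_0$ on the face $a_+=1$. On the face $a_+=-1$, the first maximum of $y$ is bounded. Thus (ii) holds for large $y_0$. While $t\ge t_0$, $p\ge0$ and $y\le y_0$, the side $d$ is bounded and exceeds $2$, so $\dot p$ is negative and bounded away from zero. Hence $t_1$ is finite, and the orbit leaves $\{p\ge0,\ y\le y_0\}$ immediately after $t_1$. On $[t_0,t_1]$, energy conservation gives $p_r^2+\varphi(r)>E-\dot z(t_0)^2/4>-1/2$.

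All of this, together with (i), persists for small $\delta'>0$. On the face $b_+=1$, the quotient $(\psi,\ell)/\delta'$ converges uniformly as $\delta'\to0$ to a solution of Eq.~(\ref{normal}). That solution lies in the open positive quadrant at $t_0$, and therefore at $t_1$. This gives (iii) for $b_+=1$, and the opposite face is symmetric.
\end{proof}

The fixed points of $\iota$ in $B$ form a square $B_0$ of states at rest. They are close to the equilibrium triangle with each particle pushed inward by $(1-2^{-1/6})/\sqrt3\approx0.063$. From now on $E$ is fixed, and constants may depend on it.

\medskip
\emph{The outward flight.} For $y\ge y_0$ and $r\le r_E$, with $y_0$ large, expansion of Eq.~(\ref{H}) gives $W=-4y^{-6}+O(y^{-8})$ and
\begin{equation}
\begin{aligned}
\dot y&=\tfrac32p,&\qquad \dot p&=\tfrac32\ell^2y^{-3}-24y^{-7}+O(y^{-9}),\\
\dot\psi&=2\ell\,[r^{-2}+O(y^{-2})],&\qquad \dot\ell&=24y^{-8}[r^2+O(y^{-2})]\sin2\psi .
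\end{aligned}\label{far}
\end{equation}
Here $\varphi(r)\le E-W<E/2$, so $r$ remains in $(2^{-1/6},r_E)$ while $y\ge y_0$.

A free dimer of energy $E$ vibrates periodically. Let $\omega$ be its angular frequency and $\langle\cdot\rangle$ its time average. As $y\to\infty$ and $p,\ell\to0$, we have $p_r^2+\varphi(r)\to E$, and the equations for $(r,p_r)$ tend to the free ones. In this limit $(r,p_r)$ follows the free vibration, up to $o(1)$, over any single period. This justifies the averages taken below.

Introduce $P=py^3$, $\Lambda=\ell y^2$, the rectangle $Q=[2,3]\times[-1,1]$, and the region
\[
Z=\{y\ge y_0,\ r<r_E,\ (P,\Lambda)\in Q\}.
\]
In $Z$ we may use $s=\ln y$ as the independent variable, and
\begin{equation}
\frac{dP}{ds}=3P+\frac{\Lambda^2-16}{P}+O(y^{-2}),\qquad \frac{d\Lambda}{ds}=2\Lambda+O(y^{-2}).\label{PL}
\end{equation}
Fix $y_0$ so large that this field points strictly outward on $\partial Q$, and that the square brackets in Eq.~(\ref{far}) are positive. The torque in Eq.~(\ref{far}) changes sign as the dimer turns. The next lemma shows that it cannot reverse the rotation.

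\begin{lemma}\label{lem4}
There is $\delta_*\in(0,y_0^{-2})$ such that every orbit entering $Z$ at $y=y_0$ with $0<\psi,\ell<\delta_*$ leaves $Z$ in finite time, with $\ell>0$ up to and including that time. The same holds with the signs of $\psi$ and $\ell$ reversed.
\end{lemma}

\begin{proof}
By reflection symmetry it suffices to treat positive signs. With $q=\ell y^4$,
\begin{equation}
\frac{d\psi}{ds}=\frac{4q}{3P}[r^{-2}+O(y^{-2})],\qquad \frac{dq}{ds}=4q+\frac{16}{P}[r^2+O(y^{-2})]\sin2\psi .\label{pq}
\end{equation}
Choose $q_*$ such that $q\ge q_*$ implies $dq/ds\ge3q$. If $q$ reaches $q_*$, then $\Lambda=q/y^2$ grows at least in proportion to $y$, and the conclusion holds.

If the lemma fails, there is thus a sequence of orbits with initial $(\psi,\ell)\to0$ that stay in $Z$ with $0<q<q_*$ for $s<s_n$, where either $q(s_n)=0$ or $s_n=\infty$. While $0<\psi\le\pi/4$ we have $dq/ds\ge4q$. Hence the increasing function $\psi$ reaches $\pi/4$ at some $s_n'<s_n$. Gronwall's inequality gives $s_n'\to\infty$.

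Shift $s_n'$ to $0$. The functions $\psi,q,P$ have bounded derivatives. Along a subsequence, $s_n-s_n'\to s_\infty\in[0,\infty]$, and the functions converge locally uniformly on $(-\infty,s_\infty)$, with $q(s_\infty)=0$ if $s_\infty$ is finite. A dimer period occupies an $s$-interval of length $O(y^{-4})\to0$. The integral form of Eq.~(\ref{pq}) therefore gives, in the limit,
\[
\psi'=\frac{Aq}{P},\qquad q'=4q+\frac{C\sin2\psi}{P},\qquad A=\frac43\langle r^{-2}\rangle,\quad C=16\langle r^2\rangle .
\]
The function $F=Aq^2/2-C\sin^2\psi$ satisfies $F'=4Aq^2\ge8F$.

For $s\le0$ we have $0\le\psi\le\pi/4$ and $q'\ge4q\ge0$, so $q\to0$ as $s\to-\infty$. The monotone function $\psi$ also tends to $0$. Otherwise $q'$ would have a positive lower bound on $(-\infty,0]$, contradicting $q\ge0$. Thus $F(-\infty)=0$. Since $\psi(0)=\pi/4$, the function $q$ does not vanish identically on $(-\infty,0]$, and so $F(0)>0$. For $s\ge0$ it follows that $Aq^2/2\ge F\ge F(0)e^{8s}$. This contradicts $q(s_\infty)=0$ if $s_\infty<\infty$, and $q\le q_*$ if $s_\infty=\infty$.
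\end{proof}

Fix the cube $B$ for these $y_0$ and $\delta_*$. For $R>y_0$ and $\zeta\in B$, follow the orbit of $\zeta$ to time $t_1$. If $(P,\Lambda)\in Q$ at that time, continue until $(P,\Lambda)\in\partial Q$ or $y=R$. Let $G_R(\zeta)$ be the final value of $(P,\Lambda)$. All exits are immediate, so $G_R$ is continuous. If $G_R(\zeta)$ lies in the interior $Q^\circ$, the orbit travels within $Z$ from $y_0$ to $R$.

By Lemmas~\ref{lem3} and~\ref{lem4}, orbits from the faces $b_+=\pm1$ that enter $Z$ leave it at a finite $y$. By continuity and compactness, this $y$ is less than some $R_0$. For all $R\ge R_0$ we conclude that
\begin{equation}
\begin{aligned}
&G_R\notin Q^\circ\ \text{ and }\ \pm(P-5/2)>0&&\text{on }a_+=\pm1,\\
&G_R\notin Q^\circ\ \text{ and }\ \pm\Lambda>0&&\text{on }b_+=\pm1 .
\end{aligned}\label{faces}
\end{equation}

\medskip
\emph{Long excursions.} Rescale by $\bar y=y/R$, $\bar p=R^3p$, $\bar\ell=R^2\ell$ and $\bar t=t/R^4$. On compact sets with $\bar y>0$, the equations for $(\bar y,\bar p,\bar\ell)$ differ by $O(R^{-2})$ from those of the central-force problem
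\begin{equation}
h=\frac34\Big(\bar p^2+\frac{\bar\ell^2}{\bar y^2}\Big)-\frac4{\bar y^6}.\label{model}
\end{equation}
For $\bar\ell=\Lambda\neq0$, its centrifugal barrier lies at $\bar y=2|\Lambda|^{-1/2}$ and has height $|\Lambda|^3/8$. Take $(P,\Lambda)\in Q^\circ$ such that the solution through $(\bar y,\bar p)=(1,P)$ has energy below the barrier. This solution leaves $\bar y=0$ at $\bar t=0$, passes $\bar y=1$ at a time $\tau_1$, turns back, and reaches $\bar y=0$ at a time $\tau$. Both times are smooth in $(P,\Lambda)$ and even in $\Lambda$.

We use the solutions with
\[
\Lambda=\frac14,\qquad h=\frac{1-\epsilon}{512},\qquad P=P_\epsilon=\Big(\frac{16}3-\frac1{16}+\frac{1-\epsilon}{384}\Big)^{1/2}\in(2,3),
\]
where $0<\epsilon<1$. Let $\tau_\epsilon$ be the duration and $\bar y_\epsilon$ the greatest distance. As $\epsilon\to0$ the solution lingers ever longer near the circular orbit $\bar y=4$, on which the speed is $1/16$. The time spent outside any neighborhood of that orbit stays bounded. In particular $\tau_\epsilon\to\infty$, so there are arbitrarily small $\epsilon$ with $\partial\tau/\partial P\ne0$ at $(P_\epsilon,1/4)$. We call such $\epsilon$ regular.

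Let $\lambda^\epsilon$ be the distribution of $16\bar v$ along this solution, where $\bar v^2=\frac43(h+4\bar y^{-6})$. The derivative of $\bar v$ vanishes only at the turning point, so $\lambda^\epsilon$ has a density. As $\epsilon\to0$ it converges weakly to the point mass at $1$.

To join excursions we must also match phases. Let $\theta$ be the clockwise polar angle of $(r-1,p_r)$. This vector does not vanish after $t_0$ on the orbit segments considered, because $p_r^2+\varphi(r)>-1$. We follow $\theta$ and $\psi$ as continuous real variables, with values in $(-\pi/2,\pi/2)$ at $t_0$.

\begin{lemma}\label{lem5}
Let $N$ be a small closed disk about $(P_\epsilon,\pm1/4)$. The following holds as $R\to\infty$, uniformly over $\zeta\in B$ with $G_R(\zeta)=(P,\Lambda)\in N$. The orbit crosses $y=R$ outward at $\bar t=\tau_1+o(1)$, and returns transversally to $y=R$ at $\bar t=\tau-\tau_1+o(1)$. Up to this return, and away from $\bar t=0$, the functions $(\bar y,\bar p,\bar\ell)$ and their first derivatives differ by $o(1)$ from the corresponding solution of Eq.~(\ref{model}). Up to the same time,
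\begin{equation}
\frac{\theta}{\omega R^4}=\bar t+o(1),\qquad \frac{\psi}{2\langle r^{-2}\rangle R^2}=\Lambda\bar t+o(1).\label{phases}
\end{equation}
\end{lemma}

\begin{proof}
Fix a small $\kappa>0$. On the part $y\ge\kappa R$, convergence follows from Gronwall's inequality, applied forward and backward from the outward crossing. There $\theta$ gains $2\pi+o(1)$ in each dimer period, and $\psi$ advances at the mean rate $2\langle r^{-2}\rangle R^{-2}[\Lambda+o(1)]$.

The initial part $t\le t_1$ contributes $O(1)$ to the time and to both phases. The part $y_0\le y\le\kappa R$ lies in $Z$, where $\dot y\ge3y^{-3}$, $|\ell|\le y^{-2}$ and $\dot\theta$ is bounded. It contributes $O(\kappa^4R^4)$ to $t$ and $\theta$, and $O(\kappa^2R^2)$ to $\psi$. Let $R\to\infty$ and then $\kappa\to0$.
\end{proof}

An \emph{excursion of type} $(\epsilon,\eta,R)$ is an orbit segment from $B$ to $B$ with three properties. First, $y$ exceeds $y_0$ on a single interval, in which it rises monotonically to $R$, stays above $R$, and falls monotonically. Second, the duration and the maximum of $y$ equal $R^4\tau_\epsilon$ and $R\bar y_\epsilon$ up to a relative error $\eta$. Third, the speed distribution is within $\eta$ of $\lambda^\epsilon_u$, where $u=1/(16R^3)$.

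\begin{proposition}\label{prop}
For every regular $\epsilon$ and every $\eta\in(0,1)$ there is $R_*(\epsilon,\eta)$ with the following property. Given any finite list of types $(\epsilon_k,\eta_k,R_k)$ with $R_k\ge R_*(\epsilon_k,\eta_k)$, some motion starts from rest in $B_0$, performs excursions of these types in the given order, and comes to rest again. By time reversal, this motion is periodic.
\end{proposition}

\begin{proof}
Consider first one excursion, from $\zeta$ to $\zeta'$. Let $\Delta$ be the product of two small open disks about $(P_\epsilon,1/4)$ and $(P_\epsilon,-1/4)$. Write $G_R(\zeta)=(P,\Lambda)$ and $G_R(\iota\zeta')=(P',\Lambda')$, and suppose that $(P,\Lambda,P',\Lambda')\in\overline\Delta$. Hats denote values on the orbit of $\zeta$ at its return to $y=R$. Primes denote values on the orbit of $\iota\zeta'$ at its outward crossing. Define the continuous mismatch
\[
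M=\Big(\hat P+P',\ \ \hat\Lambda+\Lambda',\ \ \frac{\hat\theta+\theta'-2\pi m_1}{\omega R^4},\ \ \frac{\hat\psi-\psi'-2\pi m_2}{2\langle r^{-2}\rangle R^2}\Big),
\]
where $m_1$ and $m_2$ are the integer parts of $\omega R^4\tau_\epsilon/(2\pi)$ and $\langle r^{-2}\rangle R^2\tau_\epsilon/(4\pi)$.

If $M=0$, the hatted state and the time reverse of the primed state share $y$, $p$, $\ell$ and both angles. They also have the same energy. For large $R$, the function $H$ increases strictly along each ray $\theta={\rm const}$ near the free dimer orbit, because $(r-1)\varphi'(r)>0$ for $r\ne1$. The two states therefore coincide, and the orbit of $\zeta$ arrives at $\zeta'$.

By Lemma~\ref{lem5}, $M=M^0(P,\Lambda,P',\Lambda')+o(1)$ uniformly, where
\[
M^0=\big(P'-P,\ \ \Lambda+\Lambda',\ \ \tau-\tau_1+\tau_1'-\tau_\epsilon,\ \ \Lambda(\tau-\tau_1)-\Lambda'\tau_1'-\tau_\epsilon/4\big)
\]
and $\tau_1'=\tau_1(P',\Lambda')$. This map vanishes at the center of $\Delta$. On the plane where its first two components vanish, the last two are $(\tau-\tau_\epsilon,\ \Lambda\tau-\tau_\epsilon/4)$. Their Jacobian in $(P,\Lambda)$ is $\tau\,\partial\tau/\partial P$, so the zero is nondegenerate. For small $\Delta$ it is the only zero in $\overline\Delta$, and $\deg(M^0,\Delta,0)=\pm1$. Choose $R_*\ge R_0$ such that
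\begin{equation}
|M-M^0|<\min_{\partial\Delta}|M^0|\qquad\text{for }R\ge R_* .\label{small}
\end{equation}

We can also arrange that every matched segment has type $(\epsilon,\eta,R)$. If $\Delta$ is shrunk and $R$ is then increased, Lemma~\ref{lem5} shows that the rescaled duration and height tend to $\tau_\epsilon$ and $\bar y_\epsilon$. The rescaled speed converges in $C^1$ on compact subsets of $(0,\tau_\epsilon)$. Discard short intervals around the two ends and the turning point. On each remaining interval the speed has nonzero derivative, and the density $1/|d\bar v/d\bar t|$, as a function of $\bar v$, converges in $L^1$. The discarded fraction of time is arbitrarily small, so the speed distributions converge in total variation. Thus $\Delta$ and $R_*$ can be chosen in terms of $\epsilon$ and $\eta$ alone.

Now take a list of $n$ types. The unknowns $\zeta_0,\zeta_n\in B_0$ and $\zeta_1,\dots,\zeta_{n-1}\in B$ range over a cube of dimension $4n$. Its coordinates are $(a_+,b_+)$ of $\zeta_{k-1}$ and $(a_-,b_-)$ of $\zeta_k$, for $k=1,\dots,n$. Put
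\[
\mathcal G=\big(G_{R_k}(\zeta_{k-1}),\,G_{R_k}(\iota\zeta_k)\big)_{k=1}^n .
\]
By Eq.~(\ref{faces}), the image of the boundary avoids $(Q^\circ)^{2n}$. On each face, the corresponding component of $\mathcal G$, measured from the center of $Q$, has the sign of the coordinate. The linear homotopy to the identity shows that $\mathcal G$ has degree $1$ over the center, and hence over all of the connected set $(Q^\circ)^{2n}$.

Let $\Omega=\mathcal G^{-1}(\Delta_1\times\dots\times\Delta_n)$, an open subset of the interior of the cube. By excision and the product formula, $(M^0_1,\dots,M^0_n)\circ\mathcal G$ has degree $\pm1$ on $\Omega$ over $0$. At each point of $\partial\Omega$, some block of $\mathcal G$ lies in $\partial\Delta_k$. By Eq.~(\ref{small}), the $k$th block of the linear homotopy to $(M_1,\dots,M_n)$ does not vanish there. Hence $(M_1,\dots,M_n)$ also has degree $\pm1$, and has a zero in $\Omega$. This zero is the required motion.
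\end{proof}

\subsection{Statistical analysis}

For small $\epsilon$, each excursion adds one narrow peak to the speed histogram. Proposition~\ref{prop} lets us choose the positions of the peaks, and repetition controls their weights.

\begin{proof}[Proof of Theorem~\ref{thm1}]
(a) The product of independent variables with distributions $f$ and $\lambda^\epsilon$ has distribution
\[
\int\lambda^\epsilon_u\,f(u)\,du=\int f_u\,\lambda^\epsilon(u)\,du .
\]
Dilation of a density is continuous in total variation. The right side therefore tends to $f$ as $\epsilon\to0$, and the left side can be approximated by a finite mixture. Hence there are a regular $\epsilon$, distinct numbers $u_1,\dots,u_m>0$ with $m\ge2$, and positive integers $n_j$ such that
\begin{equation}
\Big\|f-\sum_jc_j\lambda^\epsilon_{u_j}\Big\|<\frac\eta4,\qquad c_j=\frac{n_ju_j^{-4/3}}{\sum_in_iu_i^{-4/3}}.\label{mix}
\end{equation}
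Here we used that weights of this form are dense among all probability vectors.

Put $R_j=(16\sigma u_j)^{-1/3}$. A \emph{word} is a list that contains the type $(\epsilon,\eta',R_j)$ exactly $n_j$ times for each $j$, in any order. Since $R_j^4\propto u_j^{-4/3}$, the $j$th type occupies the fraction $c_j+O(\eta')$ of the time. For small $\eta'$, independent of $\sigma$, every orbit segment that realizes a word has speed distribution within $\eta/2$ of $f_\sigma$. For all small $\sigma$ we have $R_j\ge R_*(\epsilon,\eta')$, and Proposition~\ref{prop} supplies the periodic motion. The second half of its period retraces the first and has the same speed distribution.

(b) Take two words with different orderings. For each finite string of these two words, choose a periodic motion from Proposition~\ref{prop}. Let $K$ be the closure of the union of these orbits. It is invariant. It is compact because $r$ and $y$ are uniformly bounded and the energy is fixed.

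Let $T_*$ bound the duration of a word. On these periodic orbits, any time interval consists of whole words or their reversals, apart from end pieces of total length at most $2T_*$. Thus, from any starting point,
\[
\|\mu_T-f_\sigma\|\le\eta/2+2T_*/T .
\]
This bound passes to $K$, because $\mu_T$ is weakly continuous in the initial state and total variation is weakly lower semicontinuous.

For small $\eta'$ and $\sigma$, all $R_j$ exceed $y_0+3$, and the maxima of $y$ for different $j$ differ by more than $1$. Consider the $2^n$ motions for strings of $n$ words. If two of them have graphs $y(t)$ within distance $1$ on $[0,nT_*]$, their excursions pair off in order, with maxima differing by at most $1$. Their strings then agree. The $2^n$ motions are therefore uniformly separated by time $nT_*$, and the topological entropy of $K$ is at least $(\ln2)/T_*$.

(c) By the proof of (a), for each $j$ there are admissible words of accuracy $1/j$ at all scales $\sigma\le\sigma^*_j$, for some $\sigma_j^*>0$. Put $\sigma_i=\sigma_1^*/i$, and let $j_i\to\infty$ so slowly that $\sigma_i\le\sigma^*_{j_i}$. Let $\mathcal W_i$ be a word of accuracy $1/j_i$ at scale $\sigma_i$. Its duration has positive lower and upper bounds $T_i^-$ and $T_i^+$. Form an infinite list by repeating each $\mathcal W_i$ in turn $N_i$ times, where
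\[
N_iT_i^-\ge i\Big(T_{i+1}^++\sum_{k<i}N_kT_k^+\Big).
\]
Proposition~\ref{prop} realizes every finite initial part of this list. Suppose that $T$ falls within the repetitions of $\mathcal W_{i+1}$. All but a fraction $1/i$ of $[0,T]$ then consists of whole copies of $\mathcal W_i$ and $\mathcal W_{i+1}$, so
\begin{equation}
\|\mu_T-f_{\sigma_i}\|\le\frac1i+\frac1{j_i}+\frac1{j_{i+1}}+\|f_{\sigma_{i+1}}-f_{\sigma_i}\|.\label{conv}
\end{equation}
The right side tends to zero because $\sigma_{i+1}/\sigma_i\to1$.

By a diagonal argument, there is a subsequence of these motions whose initial points converge in $B_0$ and whose successive return times to $B$ all converge. The limit motion returns to $B$ at arbitrarily late times. By lower semicontinuity it satisfies Eq.~(\ref{conv}), with $i\to\infty$ as $T\to\infty$.
\end{proof}

The motion in (c) has $\limsup y=\infty$ and $\liminf y<\infty$. It is thus an oscillatory motion in the sense of celestial mechanics.

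It remains to show that two particles cannot both be nearly Maxwellian. By Eq.~(\ref{tail}) both would have to be slow most of the time. The whole system would then be almost at rest, which the forces do not permit.

\begin{proof}[Proof of Theorem~\ref{thm2}]
The exceptional set consists of $-1$ and the critical values of $V$. There are finitely many of these because $V$ is a rational function. At a critical point, stationarity under dilation gives $\sum r_{ij}^{-12}=\sum r_{ij}^{-6}$. Some distance $r_{ij}$ is then at most $1$, and $-3\le V=-\sum r_{ij}^{-6}<-1$.

For any other $E<0$, there is $c_1>0$ such that $|\nabla V|\ge c_1$ whenever $|V-E|\le c_1$. Otherwise, take configurations with $V\to E$ and $\nabla V\to0$, and pass to a subsequence on which each distance converges in $(0,\infty]$. If all three limits are finite, $E$ is a critical value. If exactly one is finite, it is a zero of $\varphi'$, and $E=-1$. If none is finite, $E=0$. Each case is excluded.

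Write $\mathbf x=(\mathbf x_1,\mathbf x_2,\mathbf x_3)$. At negative energy the velocities and the Hessian of $V$ are bounded, so $|d^3\mathbf x/dt^3|\le c_2$ for some constant $c_2$. Put $t_*=\min(1/4,c_1/c_2)$, and choose $\kappa>0$ with $9\kappa^2/2\le c_1$ and $12\kappa<c_1t_*$. If $|\dot{\mathbf x}(t)|\le3\kappa$, then $|\ddot{\mathbf x}(t)|\ge c_1$, and Taylor's formula gives
\[
|\dot{\mathbf x}(t+t_*)|\ge c_1t_*/2-3\kappa>3\kappa .
\]
The set $S=\{t\in[0,T]:|\dot{\mathbf x}(t)|\le3\kappa\}$ is therefore disjoint from $S+t_*$. Its length is at most $(T+t_*)/2\le5T/8$.

Now suppose that the speed distribution of a particle is within $c$ of $f_\sigma^{\rm MB}$. Equation~(\ref{tail}) gives $e^{-2/\sigma^2}\le c$. Its speed then exceeds $\kappa$ for a fraction of the time at most
\[
c+e^{-\kappa^2/(2\sigma^2)}\le c+c^{\kappa^2/4}.
\]
When two speeds are at most $\kappa$, the third is at most $2\kappa$, and so $t\in S$. Two such particles would force $2c+2c^{\kappa^2/4}\ge3/8$, which fails for small $c$.
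\end{proof}

Reference~\cite{yao} reports the trend toward the M-B law for all three particles. Theorem~\ref{thm2} shows that, at a fixed nonexceptional energy, this joint trend must stop at a positive distance however long the sampling time. Theorem~\ref{thm1} shows that there is no such limit for one particle at small negative energy. It also shows that a good M-B fit does not by itself indicate thermalization. Periodic orbits attain any accuracy, and chaotic orbits with the same energy and angular momentum produce any other shape.

Theorem~\ref{thm1} is an existence result. The proof gives no numerical value for $E_0$. We do not claim that these trajectories have positive measure, or that the trajectories simulated in Ref.~\cite{yao} are of this kind.

\section{Conclusion}

We have proved that a single trajectory of three identical L-J particles can reproduce the M-B speed distribution with a deviation that tends to zero. This is possible for one particle and impossible for two, and the same mechanism produces every other distribution. The proof rests on the free concatenation of long atom-dimer excursions, which also establishes chaos without numerical input. It remains open whether Theorem~\ref{thm1} extends down to the dissociation threshold $E=-1$. Closeness of $E$ to zero is needed only to construct the family of bounces in Lemma~\ref{lem3}, so that is the step to be extended.

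\end{document}
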